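\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
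\newcommand{\Nm}{\operatorname{N}}

\title{Coefficient assignment over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the polynomial ring $k[y]$ has the coefficient assignment property if and only if the field $k$ is algebraically closed. This answers a question of Brewer, Ford, Klingler and Schmale. We then determine what replaces the pole-shifting theorem over the classical rings where the property fails. Over rings of integers of global fields, a single Artin symbol is the only obstruction to the local--global principle for assigning a separable characteristic polynomial. Over $\RR[y]$, the ring of systems with commensurate delays, we characterize the coefficient assignable systems by a topological condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring. A \emph{pair} of size $n$ over $R$ consists of matrices $A\in\Mat_{n\times n}(R)$ and $B\in\Mat_{n\times m}(R)$. It is \emph{reachable} if the columns of $B,AB,\dots,A^{n-1}B$ generate $R^n$. A \emph{feedback} is a matrix $F\in\Mat_{m\times n}(R)$; it replaces $A$ by $A+BF$.

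\subsection{Pole assignment and coefficient assignment}

\begin{definition}
Let $f\in R[z]$ be monic of degree $n$. A \emph{solution} for $f$ is a feedback $F$ with
\[
\det(z-A-BF)=f(z).
\]
If a solution exists, $f$ is \emph{assignable}. The pair is \emph{coefficient assignable} if every such $f$ is assignable. We call $R$ a \emph{CA ring} if every reachable pair over $R$ is coefficient assignable.
\end{definition}

\subsubsection{Pole assignment}

By the pole-shifting theorem of Wonham and Heymann \cite{Won67,Hey68}, every field is a CA ring. Morse \cite{Mor76} modelled differential systems with commensurate delays by pairs over $\RR[y]$. He showed that every product $\prod(z-\lambda_i)$ with $\lambda_i\in\RR[y]$ can be assigned to a reachable pair. The same holds over every Dedekind domain; see \cite{HS86,BKU87}.

\subsubsection{Coefficient assignment}

Polynomials which do not split behave differently. Bumby, Sontag, Sussmann and Vasconcelos \cite{BSSV81} showed that $\RR[y]$ is not a CA ring, whereas Brewer, Klingler and Schmale \cite{BKS94} proved that $k[y]$ is one when $k$ is algebraically closed. This led to the following question.

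\begin{question}[Brewer--Ford--Klingler--Schmale \cite{BFKS96}]\label{q:main}
For which fields $k$ is $k[y]$ a CA ring?
\end{question}

Necessary conditions, concerning the extraction of roots in $k$, are obtained in \cite{BFKS96} and exclude many fields. To our knowledge no complete answer has been given. Over a ring which is not CA, there remains the problem of deciding which pairs are coefficient assignable and which polynomials can be assigned. For delay systems this problem was studied in \cite{LL84}.

\subsection{Main results}

Our first result settles Question~\ref{q:main}.

\begin{theorem}\label{thm:ky}
Let $k$ be a field of any characteristic. Then $k[y]$ is a CA ring if and only if $k$ is algebraically closed.
\end{theorem}

We deduce it from a criterion in which matrices no longer appear.

\begin{theorem}\label{thm:dedekind}
A Dedekind domain $R$ is a CA ring if and only if the following holds.
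\begin{itemize}
\item[$(\star)$] For every ideal $J\neq0$, every $\alpha\in R$ with $\alpha R+J=R$, and every nonconstant monic $f\in R[z]$, there is $c\in\alpha+J$ such that $f$ has a root in $R/cR$.
\end{itemize}
\end{theorem}

We next consider individual pairs. Let $K$ be a global field, $\Sigma$ a finite nonempty set of places containing the archimedean ones, and $R$ the ring of elements integral outside $\Sigma$. Examples are $\ZZ$ and $\mathbb F_q[y]$. For monic $f\in R[z]$, let $L_f$ be the largest abelian extension of $K$ which splits completely at $\Sigma$ and embeds over $K$ in $K[z]/(g)$ for every irreducible factor $g$ of $f$.

A solution $F$ over a domain is \emph{cyclic} if $A+BF$ has a cyclic vector over the fraction field. This is automatic when $f$ is separable. For a cyclic solution $F_\fp$ over the completion $\widehat R_\fp$, choose a cyclic vector $x$ of $M=A+BF_\fp$ and form the local Artin symbol
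\[
\sigma_\fp(F_\fp)=\bigl(\det(x,Mx,\dots,M^{n-1}x),\,L_f/K\bigr)_\fp\in\Gal(L_f/K).
\]
It does not depend on $x$ and is trivial for almost all $\fp$; see Lemma~\ref{lem:symbol}.

\begin{theorem}\label{thm:global}
Let $(A,B)$ be a pair over $R$ which is reachable over $K$, with $\rk B\ge2$. Then $f$ has a cyclic solution over $R$ if and only if there are cyclic solutions $F_\fp$ over all $\widehat R_\fp$ with
\[
\prod_\fp\sigma_\fp(F_\fp)=1.
\]
Moreover, any such family can be approximated, at any finite set of primes, by cyclic solutions over $R$.
\end{theorem}

For instance, a monic integer polynomial of degree $n\ge3$ with Galois group $S_n$ can be assigned to every reachable pair of size $n$ over $\ZZ$. Corollary~\ref{cor:explicit} gives an explicit form of the obstruction. When $\rk B=n$, the cyclic matrices $A+BF$ with characteristic polynomial $f$ form a homogeneous space, and obstructions of this kind are known from \cite{BR95,CX09}. For smaller rank they form a linear section of that space, to which those results do not apply directly.

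Over $\RR[y]$ the obstruction is topological.

\begin{theorem}\label{thm:real}
Let $(A,B)$ be a reachable pair of size $n$ over $\RR[y]$. If $n$ is odd, it is coefficient assignable. If $n$ is even, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair is coefficient assignable.
\item[(b)] The polynomial $z^n+1$ is assignable.
\item[(c)] There is a continuous $F:\RR\to\Mat_{m\times n}(\RR)$ such that $A+BF$ has no real eigenvalue at any $y\in\RR$.
\item[(d)] There are continuous $F:\RR\to\Mat_{m\times n}(\RR)$ and $v:\RR\to\RR^m$ such that $Bv$ is a cyclic vector of $A+BF$ at every $y\in\RR$.
\end{enumerate}
If moreover $\rk B\ge3$, they are also equivalent to the following.
\begin{enumerate}
\item[(e)] At the finitely many $y\in\RR$ where $\im B(y)$ is a line $\RR b$, the numbers $\det(b,A(y)b,\dots,A(y)^{n-1}b)$ all have the same sign.
\end{enumerate}
\end{theorem}

Condition (d) is a form of Heymann's lemma for continuous families; see \cite{SW26} for recent work on such statements.

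All the proofs rest on one construction. We choose a trajectory $x_1,\dots,x_{n-1}$ of the system which extends to a basis of $R^n$. After feedback, $A$ is then a Hessenberg matrix with subdiagonal $(1,\dots,1,c)$, where $c$ is free to move in an arithmetic progression. Every polynomial with a root modulo $c$ is assignable. The use of trajectories is due to Hautus \cite{Hau77}, and reductions of a similar kind over principal ideal domains appear in \cite{BKS94}. What we add is control of the progression at prescribed primes and along the real line, together with the reciprocity laws that decide whether a suitable $c$ exists.

\subsection{Plan of the paper}

Section~\ref{sec:pre} contains the construction just described. Theorems~\ref{thm:dedekind} and~\ref{thm:ky} are proved in Section~\ref{sec:ky}. Section~\ref{sec:global} treats global fields, and Section~\ref{sec:real} treats $\RR[y]$.

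\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item Dedekind domains are assumed not to be fields, and \emph{prime} means nonzero prime ideal.
\item Over a domain, $\rk B$ is the rank over the fraction field.
\item For a square matrix $M$ and a vector $x$, we put $D(M,x)=\det(x,Mx,\dots,M^{n-1}x)$.
\end{itemize}

\section{Preliminary}\label{sec:pre}

\subsection{Chains}

\begin{definition}
The \emph{chain} with \emph{inputs} $u_0,u_1,\ldots\in R^m$ is the sequence
\[
x_1=Bu_0,\qquad x_{i+1}=Ax_i+Bu_i .
\]
We write $\Delta(u)=\det(x_1,\dots,x_n)$. It is homogeneous of degree $n$ in $u=(u_0,\dots,u_{n-1})$.
\end{definition}

Replacing $A$ by $A+BF$ does not change the set of chains. We use two classical facts.

\begin{itemize}
\item \emph{Single input.} If $D(M,x)$ is a unit, then for every monic $f$ of degree $n$ there is a unique row vector $\rho$ with $\det(z-M-x\rho)=f$. Its entries are polynomials in $D(M,x)^{-1}$ and the coefficients of $M$, $x$ and $f$.
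\item \emph{Brunovsk\'y form} \cite{Bru70}. For a reachable pair over a field there are $P\in\GL_n$, $Q\in\GL_m$ and a feedback $G$ with $P^{-1}(A+BG)P=A_0$ and $P^{-1}BQ=B_0$. Here $A_0$ is a direct sum of shifts $e_{i,1}\mapsto\cdots\mapsto e_{i,k_i}\mapsto0$ for $1\le i\le m$, and the $i$-th column of $B_0$ is $e_{i,1}$, or $0$ if $k_i=0$.
\end{itemize}

In the rest of this subsection, $(A,B)$ is a reachable pair over a field $k$. We put $N=\im B$ and $r=\dim N$.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item Some chain $x_1,\dots,x_n$ is a basis of $k^n$.
\item If $r\ge2$, some chain $x_1,\dots,x_{n-1}$ spans a hyperplane not containing $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the argument of \cite{Hau77}. If an independent chain $x_1,\dots,x_i$ cannot be prolonged to an independent chain, its span contains $Ax_i+N$. The span is then $A$-invariant and contains $N$, so it is $k^n$.

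For (2), take the Brunovsk\'y form. Running through the first $r-1$ nonzero blocks in turn gives a chain $e_1,\dots,e_s$ with $A_0e_s=0$. Let $g_1,\dots,g_l$ be the last block. The chain $e_1,\dots,e_{s-1},e_s+g_1,g_2,\dots,g_l$ spans a hyperplane which does not contain $g_1$.
\end{proof}

\begin{lemma}\label{lem:codim}
Suppose that $k$ is algebraically closed and $r\ge2$.
\begin{enumerate}
\item For $j\le n-1$, the inputs for which $x_1,\dots,x_j$ are dependent have codimension at least $2$.
\item The inputs for which $N+\langle x_1,\dots,x_{n-1}\rangle\ne k^n$ have codimension at least $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_i=N+AN+\dots+A^{i-1}N$. Reachability gives $\dim N_i\ge\min(n,r+i-1)$.

(1) A dependent chain satisfies $x_i=\sum_{t<i}c_tx_t$ for some $i\le j$. For fixed $c$, we have
\[
x_i-\sum_{t<i}c_tx_t=\sum_{s=0}^{i-1}p_s(A)Bu_s,
\]
where $p_s$ is monic of degree $i-1-s$. This linear function of the inputs has image $N_i$, so its kernel has codimension at least $i+1$. Since $c$ has $i-1$ parameters, (1) follows.

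(2) Let $\ell\ne0$ be a linear form killing $N$ and the chain. Let $j\ge1$ be maximal with $\ell(N_j)=0$. For given $j$, the form $\ell$ varies in a projective space of dimension at most $n-r-j$. For $j<i\le n-1$, the value $\ell(x_i)$ is $\ell A^jBu_{i-1-j}$ plus terms in earlier inputs, and $\ell A^jB\ne0$. So each $\ell$ imposes $n-1-j$ independent conditions. The codimension is at least $(n-1-j)-(n-r-j)=r-1$.
\end{proof}

\subsection{Hessenberg Matrices}

Let $R$ be any commutative ring and $n\ge2$. To a chain $x_1,\dots,x_{n-1}$ we attach
\begin{equation}\label{eq:data}
\ell=\det(x_1,\dots,x_{n-1},\,\cdot\,),\qquad J=\ell(\im B),\qquad \alpha=\ell(Ax_{n-1}).
\end{equation}
As $u_{n-1}$ varies, $\Delta(u)=\ell(x_n)$ runs through $\alpha+J$. We call the chain \emph{unimodular} if $\ell(e)=1$ for some $e\in R^n$. In that case $x_1,\dots,x_{n-1},e$ is a basis.

\begin{proposition}\label{prop:hess}
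Let $(A,B)$ be reachable, let $x_1,\dots,x_{n-1}$ be a unimodular chain, and fix $e$ as above. Let $f$ be monic of degree $n$.
\begin{enumerate}
\item We have $\alpha R+J=R$.
\item Choose $u_{n-1}$ and put $c=\ell(x_n)$. For $v\in R^m$, define $F_v$ by
\[
F_vx_i=u_i\quad(1\le i\le n-1),\qquad F_ve=v.
\]
If $\xi=\ell(Ae+Bv)$ satisfies $f(\xi)\in cR$, then $F_v+u_0\rho$ is a solution for some row vector $\rho$ over $R$.
\item If $f$ has a root modulo some $c\in\alpha+J$, then $f$ is assignable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Modulo a maximal ideal containing $\alpha$ and $J$, the hyperplane $\ker\ell$ would be $A$-invariant and contain $\im B$. This contradicts reachability.

(2) In the basis $x_1,\dots,x_{n-1},e$, the matrix $M=A+BF_v$ is upper Hessenberg. Its subdiagonal is $(1,\dots,1,c)$ and its last diagonal entry is $\xi$. Adding $u_0\rho$ to $F_v$ changes the first row of $M$ arbitrarily.

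Let $\chi_j$ be the characteristic polynomial of the lower right $j\times j$ block of $M$. The cofactors of the first row of $z-M$ are $\chi_{n-1},\dots,\chi_1,c$. Modulo $c$, the last row of each block is $(0,\dots,0,\xi)$, so $\chi_j(\xi)\in cR$ for $1\le j\le n$. As $\chi_j$ is monic of degree $j$, we can write
\[
f=\chi_n+a_{n-1}\chi_{n-1}+\dots+a_1\chi_1+a_0,\qquad a_j\in R.
\]
Evaluation at $\xi$ gives $a_0\in cR$. Thus $f-\chi_n$ is an $R$-linear combination of the cofactors, as required.

(3) Choose $u_{n-1}$ with $\ell(x_n)=c$. By (1) we have $cR+J=R$, so $v$ can be chosen to give $\xi$ any residue modulo $c$. Now apply (2).
\end{proof}

\subsection{Unimodular Chains}

Let $R$ be a Dedekind domain with fraction field $K$. The next lemma is a standard form of strong approximation for the complement of a closed subset of codimension two in affine space.

\begin{lemma}\label{lem:avoid}
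Let $S$ be a finite set of primes and $\fa$ a product of powers of primes in $S$. Let $P_1,\dots,P_t\in R[X_1,\dots,X_d]$. Suppose that their common zero set $Z\subset\overline K^d$ has codimension at least $2$, and that for each $\fp\notin S$ some point of $(R/\fp)^d$ is not a common zero. Let $Q\ne0$ be a further polynomial. Then every coset of $\fa R^d$ in $R^d$ contains a point $u$ such that $Q(u)\ne0$ and no prime outside $S$ contains all $P_i(u)$.
\end{lemma}

\begin{proof}
A congruence class modulo a nonzero ideal is Zariski dense, since $R$ is infinite. Choose $a\notin Z$ in the given coset, with $Q(a)\ne0$. Let $T$ be the finite set of primes outside $S$ containing all $P_i(a)$.

The directions of the lines joining $a$ to $Z$ lie in a proper closed subset. Hence we can choose $b\in\fa R^d$ such that $a+\overline Kb$ misses $Z$, and $a+b$ is not a common zero modulo any $\fp\in T$. The polynomials $P_i(a+sb)$ generate the unit ideal of $K[s]$, so the ideal they generate in $R[s]$ contains a nonzero $h\in R$.

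Choose $s\equiv1$ modulo the primes of $T$, and $s\equiv0$ modulo the other primes dividing $h$. We may avoid the finitely many roots of $Q(a+sb)$. Then $u=a+sb$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:unimod}
Let $(A,B)$ be a pair over $R$ which is reachable over $K$ and modulo every prime outside $S$, with $\rk B\ge2$. In any prescribed classes modulo $\fa$ there are inputs $u_0,\dots,u_{n-2}\in R^m$ such that $x_1,\dots,x_{n-1}$ are independent modulo every prime outside $S$, and $J\ne0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:avoid} to the maximal minors of $(x_1,\dots,x_{n-1})$. Its hypotheses hold by Lemmas~\ref{lem:codim}(1) and~\ref{lem:exist}(1). For $Q$ take an entry of $\ell B$ which is a nonzero polynomial in the inputs. One exists by Lemma~\ref{lem:exist}(2).
\end{proof}

\begin{lemma}\label{lem:rankone}
A reachable pair over $R$ with $\rk B=1$ is coefficient assignable.
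\end{lemma}

\begin{proof}
Over $K$ there is a unique $M$ with characteristic polynomial $f$ and $\im(M-A)\subset BK^m$. For each $\fp$, the module $BR_\fp^m$ is generated by one vector $b$, and $D(A,b)$ is a unit of $R_\fp$. By uniqueness, the columns of $M-A$ lie in $BR_\fp^m$. As this holds for all $\fp$, they lie in $BR^m$.
\end{proof}

\section{Coefficient Assignment: Dedekind Domains and $k[y]$}\label{sec:ky}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:dedekind}]
Assume $(\star)$, and let $(A,B)$ be reachable. If $\rk B=1$, use Lemma~\ref{lem:rankone}. Otherwise Proposition~\ref{prop:unimod}, with $S=\emptyset$, gives a unimodular chain with $J\ne0$. Proposition~\ref{prop:hess} then shows that every $f$ is assignable.

Conversely, let $R$ be a CA ring, and let $J,\alpha,f$ be as in $(\star)$. We may assume $n=\deg f\ge2$. Consider a pair with
\begin{equation}\label{eq:test}
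Ae_i=e_{i+1}\ \ (i\le n-2),\qquad Ae_{n-1}=\alpha e_n,\qquad Ae_n=0,\qquad \im B=Re_1+Je_n .
\end{equation}
It is reachable, since $\alpha R+J=R$. Let $M=A+BF$ have characteristic polynomial $f$. Rows $2,\dots,n-1$ of $M$ are those of $A$, and its last row is congruent to that of $A$ modulo $J$. In particular $\xi=M_{nn}$ lies in $J$.

The last column of $\xi-M$ vanishes below its first entry. Hence $f(\xi)$ is a multiple of the minor of $\xi-M$ obtained by deleting the first row and the last column. Modulo $J$, that submatrix is diagonal with entries $-1,\dots,-1,-\alpha$. Up to sign, this minor is the required $c$.
\end{proof}

\subsection{Kummer and Artin--Schreier Covers}

If $f$ has a root modulo $c\in k[y]$, every zero of $c$ lifts to the curve $f=0$ without extension of its residue field. For suitable curves this restricts the residue class of $c$. The computation below is a form of Weil reciprocity.

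\begin{lemma}\label{lem:recip}
Suppose that $k[y]$ satisfies $(\star)$. Let $k'/k$ be a finite separable extension.
\begin{enumerate}
\item Let $q$ be a prime number. If $q\ne\operatorname{char}k$, or if $k'=k$, then every element of $k'$ is a $q$-th power in $k'$.
\item If $\operatorname{char}k=p>0$, the map $\wp(w)=w^p-w$ is surjective on $k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k'=k(\theta)$ with $\theta\ne0$. Let $\pi$ be the minimal polynomial of $\theta$, with roots $\theta_1,\dots,\theta_d$. In an algebraic closure of $k(y)$, choose $w_1,\dots,w_d$ with
\[
w_i^q=1-\frac{\theta_i}{y}\quad\text{in case (1)},\qquad\qquad \wp(w_i)=\frac1{\theta_i-y}\quad\text{in case (2)}.
\]
The field generated over $k(y)$ by all $\theta_i$ and $w_i$ is a simple extension: it is separable, or else $k'=k$ and it is generated by $w_1$. Choose a generator $\tau$ which is integral over $k[y]$, and let $f\in k[y][z]$ be its minimal polynomial. Choose a nonzero multiple $h$ of $y\pi(y)^2$ such that all $\theta_i$ and $w_i$ lie in $k[y,1/h][\tau]$.

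Let $\alpha\in k[y]$ be prime to $h$. By $(\star)$, there is $c\equiv\alpha\pmod h$ such that $f$ has a root modulo $c$. Let $g$ be a monic irreducible factor of $c$, and write $E=k[y]/(g)=k(\eta)$. Since $g\nmid h$, the root of $f$ defines a homomorphism
\[
k[y,1/h][\tau]\longrightarrow E,\qquad y\longmapsto\eta .
\]
Thus $\pi$ splits in $E$, and $E\otimes_kk'\cong E^d$, with $\theta$ corresponding to the images of $\theta_1,\dots,\theta_d$. The images of $w_1,\dots,w_d$ give an element $w\in E\otimes_kk'$ with $w^q=1-\theta/\eta$, respectively $\wp(w)=1/(\theta-\eta)$. Taking the norm, respectively the trace, from $E\otimes_kk'$ to $k'$, we obtain
\[
\frac{g(\theta)}{g(0)}=\Nm(w)^q,\qquad\text{respectively}\qquad \frac{g'(\theta)}{g(\theta)}=\wp(\Tr w).
\]
Here we used $\Tr(w^p)=(\Tr w)^p$.

Multiply, respectively add, these identities over the factors of $c$, counted with multiplicity. Since $c\equiv\alpha\pmod{y\pi^2}$, the result is
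\[
\frac{\alpha(\theta)}{\alpha(0)}\in (k'^\times)^q,\qquad\text{respectively}\qquad \frac{\alpha'(\theta)}{\alpha(\theta)}\in\wp(k').
\]
By the Chinese remainder theorem, $\alpha$ can represent any unit modulo $y\pi^2$. So the first quotient takes every value in $k'^\times$. Since $\pi'(\theta)\ne0$, the second takes every value in $k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ky}]
Let $k[y]$ be a CA ring. By Theorem~\ref{thm:dedekind} and Lemma~\ref{lem:recip}(1) with $k'=k$, the field $k$ is perfect. Hence the lemma applies to all its finite extensions.

Suppose that $k$ is not algebraically closed. Then it has a nontrivial finite Galois extension, so some finite extension $k'$ has a cyclic extension of prime degree $q$. If $q=\operatorname{char}k$, this contradicts Lemma~\ref{lem:recip}(2), by Artin--Schreier theory. Otherwise adjoin the $q$-th roots of unity to $k'$. This extension has degree prime to $q$, so the enlarged field still has a cyclic extension of degree $q$. By Kummer theory, this contradicts Lemma~\ref{lem:recip}(1).

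The converse is due to \cite{BKS94}; we check $(\star)$ for completeness. Let $k$ be algebraically closed and $J=(h)$. Choose $s\in\{0,1\}$ such that $\varphi=\alpha/h+sy$ has nonzero derivative. For all but finitely many $t\in k$, the polynomial $c=h(\varphi+t)\in\alpha+J$ is squarefree. Then $k[y]/(c)$ is a product of copies of $k$, and $f$ has a root in it.
\end{proof}

\section{Construction of Feedback: Global Fields}\label{sec:global}

We keep the notation of Theorem~\ref{thm:global} and write $L=L_f$. We use three standard results of class field theory; see \cite{CF67}.
\begin{itemize}
\item The local Artin symbol is locally constant, kills local norms, and maps the units onto the inertia group. The product of the local symbols of an element of $K^\times$ is trivial. For $L$, the places in $\Sigma$ contribute nothing.
\item The ray class group of $R$ modulo $\fb\ne0$ is identified by the Artin map with $\Gal(H_\fb/K)$. Here $H_\fb$ is the largest abelian extension which splits completely at $\Sigma$ and has conductor dividing $\fb$.
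\item In a finite abelian extension of global fields, each element of the Galois group is the Frobenius of a set of primes of positive Dirichlet density.
\end{itemize}

\subsection{The Artin Symbol}

\begin{lemma}\label{lem:symbol}
The symbol $\sigma_\fp(F_\fp)$ is independent of the cyclic vector and locally constant in $F_\fp$. There is a finite set $S_f$ of primes, containing those ramified in $L$, outside which it is trivial for every cyclic solution over $\widehat R_\fp$.
\end{lemma}

\begin{proof}
Changing the cyclic vector multiplies $D(M,x)$ by the norm of a unit of $K_\fp[z]/(f)$. This is a product of norms from the algebras $K_\fp[z]/(g)$, hence a norm from $L\otimes_KK_\fp$. Local constancy follows by keeping $x$ fixed.

Let $R_L$ be the integral closure of $R$ in $L$. Choose $h\in R\setminus\{0\}$ such that $L$ is unramified outside $h$, and $R_L$ maps into $R[1/h][z]/(g)$ for each monic irreducible factor $g$ of $f$. Let $\fp\nmid h$, and take $x$ integral. Then $v_\fp(D(M,x))$ is the length over $\widehat R_\fp$ of $\widehat R_\fp^n/\widehat R_\fp[M]x$. Each composition factor of this $R[z]/(f)$-module is a residue field of some $R[z]/(g)$, so it contains a residue field of $R_L$ above $\fp$. The length is therefore divisible by the order of the Frobenius of $\fp$ in $L$.
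\end{proof}

\begin{lemma}\label{lem:primes}
Let $\fb\ne0$ be divisible by the conductor of $L$. Let $\fc$ be an ideal prime to $\fb$ whose Artin symbol in $L$ is trivial. Then the ray class of $\fc$ modulo $\fb$ contains a product of distinct primes, not dividing $\fb$, modulo each of which $f$ has a root.
\end{lemma}

\begin{proof}
Put $H=H_\fb$, and embed each $K_g=K[z]/(g)$ in $\overline K$. Then $L=\bigcap_g(H\cap K_g)$. Hence $\Gal(H/L)$ is the product of the subgroups $\Gal(H/H\cap K_g)$, and the Artin symbol of $\fc$ in $H$ is a product $\prod_g\tau_g$ of elements of these subgroups.

The primes of $K_g$ of residue degree one over $K$ have density one. Applying the density theorem to $HK_g/K_g$, we find infinitely many of them whose Frobenius restricts to $\tau_g$. The prime $\fp_g$ of $R$ below such a prime has Frobenius $\tau_g$, and $g$ has a root modulo $\fp_g$. Choose the $\fp_g$ distinct and prime to $\fb$, and take their product.
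\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For a cyclic solution $F$ over $R$, take a cyclic vector $x\in K^n$. The product formula for $D(A+BF,x)$ gives $\prod\sigma_\fp(F)=1$.

Conversely, let $(F_\fp)$ satisfy the product condition. Let $S$ be a finite nonempty set of primes containing $S_f$, the primes modulo which $(A,B)$ is not reachable, and the primes at which we wish to approximate. Put $R_S=\bigcap_{\fp\notin S}R_\fp$.

\smallskip
\noindent\emph{Local inputs.}
Consider inputs $u=(u_0,\dots,u_n)$ with $\Delta(u)\ne0$. Define $G$ by $Gx_i=u_i$ for $1\le i\le n$. Then $D(A+BG,x_1)=\Delta(u)$, so there is a unique solution of the form
\[
\Phi(u)=G+u_0\rho .
\]
The map $\Phi$ is regular on $\{\Delta\ne0\}$. Each $\Phi(u)$ is cyclic, since $D(A+B\Phi(u),x_1)=\Delta(u)$.

Let $\fp\in S$. The cyclic matrix $A+BF_\fp$ has finitely many invariant subspaces, and no proper one contains $\im B$. So it has a cyclic vector $Bu_0^{(\fp)}$, and we may take $u_0^{(\fp)}$ integral. Define the remaining inputs recursively by $u_i^{(\fp)}=F_\fp x_i$. Then $\Phi(u^{(\fp)})=F_\fp$.

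Let $\fa$ be a high power of $\prod_{\fp\in S}\fp$, divisible by the conductor of $L$. We can choose it so that the congruences
\begin{equation}\label{eq:cong}
u_i\equiv u_i^{(\fp)}\pmod{\fa\widehat R_\fp}\qquad(0\le i\le n,\ \fp\in S)
\end{equation}
imply the following for $\fp\in S$: we have $\Delta(u)\ne0$ and $(\Delta(u),L/K)_\fp=\sigma_\fp(F_\fp)$, and $\Phi(u)$ is integral at $\fp$ and as close to $F_\fp$ as required. It remains to find $u$ satisfying \eqref{eq:cong} for which $\Phi(u)$ has entries in $R_S$.

\smallskip
\noindent\emph{The inputs $u_0,\dots,u_{n-1}$.}
Choose $u_0,\dots,u_{n-2}$ by Proposition~\ref{prop:unimod}, subject to \eqref{eq:cong}. The chain is unimodular over $R_S$, and $J=\ell(BR^m)\ne0$. Take any $u_{n-1}\in R^m$ satisfying \eqref{eq:cong}, and put $c_0=\Delta(u)$ and $\fb=\fa J$. By changing $u_{n-1}$ within its class, we can replace $c_0$ by any element of $c_0+\fb$.

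Let $\fc$ be the part of $c_0R$ prime to $S$. It is prime to $\fb$, by Proposition~\ref{prop:hess}(1) over $R_S$. Its Artin symbol in $L$ is
\[
\prod_{\fp\notin S}(c_0,L/K)_\fp=\prod_{\fp\in S}\sigma_\fp(F_\fp)^{-1}=1 .
\]
By Lemma~\ref{lem:primes}, there is $\lambda\in K^\times$, multiplicatively congruent to $1$ modulo $\fb$, such that $\lambda\fc$ is a product of distinct primes modulo which $f$ has roots. Then $c=\lambda c_0$ lies in $c_0+\fb$, and $f$ has a root $\xi$ in $R_S/cR_S$. Change $u_{n-1}$ so that $\Delta(u)=c$.

\smallskip
\noindent\emph{The input $u_n$.}
Choose $e\in R_S^n$ with $\ell(e)=1$, and write $x_n=ce+\sum_{i<n}\gamma_ix_i$. Since $cR_S+JR_S=R_S$, the vectors $v\in R_S^m$ with $\ell(Ae+Bv)\equiv\xi\pmod c$ contain a coset of $cR_S^m$. Such a coset is dense in $\prod_{\fp\in S}K_\fp^m$. So we can choose $v$ in it such that
\[
u_n:=F_vx_n=cv+\sum_{i=1}^{n-1}\gamma_iu_i
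\]
satisfies \eqref{eq:cong}. For these inputs $G=F_v$. Proposition~\ref{prop:hess}(2) gives a solution $F_v+u_0\rho$ over $R_S$, and by uniqueness it equals $\Phi(u)$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $(A,B)$ be reachable over $R$ with $\rk B\ge2$. Let $I$ be the ideal generated by the $2\times2$ minors of $B$.
\begin{enumerate}
\item If $L_f=K$, or if $I=R$, then $f$ is assignable.
\item Suppose that $R[z]/(f)$ is a Dedekind domain and that $I+nR=R$. For $\fp\mid I$ put $\delta_\fp=D(A,b)$, where $b$ is a column of $B$ which is nonzero modulo $\fp$. Let $L'$ be the largest subextension of $L_f/K$ unramified outside $I$. Then $f$ is assignable if and only if
\[
\prod_{\fp\mid I}(\delta_\fp,L'/K)_\fp=1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Integral inputs for which $\Delta(u)$ is a unit give a cyclic solution $\Phi(u)$ over $\widehat R_\fp$. They exist for every $\fp$, by Lemma~\ref{lem:exist}(1). If $\fp\nmid I$, Lemma~\ref{lem:exist}(2) gives a chain with $J=\widehat R_\fp$, so $\Delta(u)$ can be any unit. This proves (1).

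In (2), every local solution makes $\widehat R_\fp^n$ a free module of rank one over $\widehat R_\fp[z]/(f)$. So the solution is cyclic, and its symbol is that of a unit. Hence, for $\fp\nmid I$, the symbols fill exactly the inertia group.

For $\fp\mid I$, we have $D(A+BF_\fp,b)\equiv\delta_\fp\pmod\fp$, and $\delta_\fp$ is a unit. Principal units at $\fp$ are $n$-th powers, and $[L:K]$ divides $n$. So the symbol is always $(\delta_\fp,L/K)_\fp$. The inertia groups at the primes $\fp\nmid I$ generate $\Gal(L/L')$, and (2) follows from Theorem~\ref{thm:global}.
\end{proof}

\begin{example}
Take $R=\ZZ$ and the pair \eqref{eq:test} with $n=3$ and $J=7\ZZ$. Let $f=z^3+z^2-2z-1$, so that $L_f$ is the cubic field of conductor $7$. Here $I=7\ZZ$ and $\delta_7=\alpha$. The polynomial $f$ is assignable over every $\ZZ_p$. It is assignable over $\ZZ$ exactly when $\alpha\equiv\pm1\pmod7$.
\end{example}

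\section{Construction of Feedback: The Ring $\RR[y]$}\label{sec:real}

Let $(A,B)$ be reachable over $\RR[y]$. If $\rk B=1$, it is coefficient assignable by Lemma~\ref{lem:rankone}, and a generator of $\im B$ is cyclic at every point. Theorem~\ref{thm:real} is then clear, so we assume $\rk B\ge2$. We write $\Delta(y,u)$ for the determinant of the chain of $(A(y),B(y))$ with inputs $u$.

Our aim is a unimodular chain whose determinant has no real zero. There are two difficulties.

\smallskip
\noindent\textbf{(i) The two ends.} The set $\{u:\Delta(y,u)\ne0\}$ may have several components. A continuous input can end in unrelated components at $+\infty$ and $-\infty$, and a single polynomial must reach both.

\smallskip
\noindent\textbf{(ii) Complex points.} Unimodularity is a condition at all $y\in\CC$, while (c) and (d) concern only real $y$.

\smallskip
We proceed in three steps.
\begin{itemize}
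\item[\textbf{Step 1.}] A general position argument shows that (c) implies (d); see Proposition~\ref{prop:cd}.
\item[\textbf{Step 2.}] We parametrize a dense set of inputs by a torus. This resolves (i), and a small perturbation resolves (ii); see Proposition~\ref{prop:poly}.
\item[\textbf{Step 3.}] For $\rk B\ge3$ we determine the components and obtain the sign test; see Proposition~\ref{prop:sign}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Consider a unimodular chain with $J=(h)\ne0$, and let $c_0\in\alpha+J$. As $c_0$ is prime to $h$, the polynomial $c=c_0+th^2$ is nonzero and squarefree for all but finitely many $t\in\RR$. Then $\RR[y]/(c)$ is a product of copies of $\RR$ and $\CC$. If $n$ is odd, every $f$ has a root there, and we conclude by Propositions~\ref{prop:unimod} and~\ref{prop:hess}.

Let $n$ be even. Clearly (a) implies (b), and (b) implies (c). By Proposition~\ref{prop:cd}, (c) implies (d). Under (d), Proposition~\ref{prop:poly} lets us choose the chain and $c_0$ so that $c_0$ has no real zero. Take $t$ of the same sign as $c_0$. Then $\RR[y]/(c)$ is a product of copies of $\CC$, and Proposition~\ref{prop:hess} gives (a). The last assertion is Proposition~\ref{prop:sign}.
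\end{proof}

\subsection{Continuous Cyclic Vectors}

\begin{proposition}\label{prop:cd}
Condition (c) implies condition (d).
\end{proposition}

\begin{proof}
For $(y,F,v)\in\RR\times\Mat_{m\times n}(\RR)\times\RR^m$, put $x_i=(A+BF)^{i-1}Bv$, evaluated at $y$. Let $Z$ be the algebraic set where $x_1,\dots,x_{n-1}$ are dependent.

Fix $y$ with $\rk B(y)\ge2$, and let $j\le n-1$. On the set where $x_1,\dots,x_{j-1}$ are independent, the fibres of the input map
\[
(F,v)\longmapsto(v,Fx_1,\dots,Fx_{j-1})\in\RR^{mj}
\]
are affine spaces of codimension $mj$. By Lemma~\ref{lem:codim}(1), the fibre $Z_y$ therefore has codimension at least $2$. At the finitely many $y$ with $\rk B(y)=1$, every nonzero $Bv$ is cyclic, so $Z_y$ has codimension at least $1$. Hence $\dim Z<mn+m$.

Let $F$ be as in (c). The condition is open, so we may take $F$ smooth. Choose a smooth function $\varepsilon>0$ such that $F+\varepsilon G$ satisfies (c) for all constant $G$ with $\|G\|\le1$. The image of $Z$ under the smooth map
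\[
(y,F',v)\longmapsto\bigl((F'-F(y))/\varepsilon(y),\,v\bigr)
\]
has measure zero. Choose $(G,v)$ outside it, with $\|G\|\le1$. For the feedback $F+\varepsilon G$, the vectors $x_1,\dots,x_{n-1}$ span a hyperplane at every $y$. An invariant hyperplane would give a real eigenvalue, so $Bv$ is cyclic.
\end{proof}

\subsection{Passage to Polynomials}

Let $\Delta_0$ be the chain determinant of a real Brunovsk\'y pair with indices $k_1,\dots,k_m$. Write its inputs as $m$ polynomials $u^i(w)=\sum_{s<n}(u_s)_iw^s$. Then $\Delta_0$ is the determinant whose rows are the coefficient vectors of
\begin{equation}\label{eq:rows}
w^ju^i(w)\bmod w^n,\qquad 1\le i\le m,\quad 0\le j<k_i .
\end{equation}
The next lemma comes from running the Euclidean algorithm on these polynomials.

\begin{lemma}\label{lem:torus}
There is a polynomial map $\psi:\RR^{mn}\to\RR^{mn}$ such that $\psi\bigl((\RR^\times)^{mn}\bigr)$ is dense, and none of $\Delta_0,u^1(0),\dots,u^m(0)$ has a zero on this set.
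\end{lemma}

\begin{proof}
For $n=1$ take the identity. For $n\ge2$, renumber so that $k_1$ is maximal. Let $\Delta_0'$ be the determinant for the indices $k_1-1,k_2,\dots,k_m$. Given polynomials $v^1,\dots,v^m$ of degree less than $n-1$ and $t\in\RR^m$, put
\[
u^1=v^1+t_1w^{n-1},\qquad u^i=t_iu^1+wv^i\quad(i\ge2).
\]
This polynomial map is a homeomorphism from $\{v^1(0)\ne0\}$ onto $\{u^1(0)\ne0\}$, and $u^i(0)=t_iv^1(0)$ for $i\ge2$.

Since $k_i\le k_1$, row operations in \eqref{eq:rows} replace $u^i$ by $wv^i$ for $i\ge2$. Expansion along the first column then gives $\Delta_0(u)=\pm v^1(0)\Delta_0'(v)$. Now parametrize $v$ by induction.
\end{proof}

\begin{proposition}\label{prop:poly}
Assume (d). There are inputs over $\RR[y]$ such that $x_1,\dots,x_{n-1}$ is unimodular, $J\ne0$, and $\Delta$ has no real zero.
\end{proposition}

\begin{proof}
The inputs $u_0=v$ and $u_i=Fx_i$ give a continuous $u:\RR\to\RR^{mn}$ with $\Delta(y,u(y))\ne0$ for all $y$. We modify $u$ while keeping this property.

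The Brunovsk\'y form over $\RR(y)$ gives $\Theta\in\GL_{mn}(\RR(y))$ with
\[
\Delta(y,\Theta(y)u')=\det P(y)\cdot\Delta_0(u').
\]
Choose $T>0$ such that $\Theta$ and $P$ are defined and invertible for $|y|\ge T$. By Lemma~\ref{lem:torus}, the two points $\Theta(\pm T)^{-1}u(\pm T)$ can be joined inside $\{\Delta_0\ne0\}$ to points $\psi(t^\pm)$, where $t^\pm\in(\RR^\times)^{mn}$. Choose $t(y)$ with coordinates in $\{1,-1,y,-y\}$ which lies in the orthant of $t^+$ for $y>0$, and in that of $t^-$ for $y<0$. Since orthants are connected, we can change $u$ on $|y|\ge T$ so that
\[
u(y)=\Theta(y)\psi(t(y))\qquad\text{for }|y|\ge T+1.
\]
Multiply $u$ by a positive continuous function which, for large $|y|$, is the square of a common denominator of $\Theta$. Now $u$ agrees with a polynomial vector $u_\infty$ outside a compact set.

The function $|\Delta(y,u(y))|$ is bounded away from zero. On the unit ball about $u(y)$, the derivatives of $\Delta(y,\cdot)$ grow at most polynomially in $y$. So there are $\varepsilon>0$ and an integer $d\ge0$ such that
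\begin{equation}\label{eq:tol}
\Delta(y,u(y)+a)\ne0\qquad\text{whenever }\|a\|\le2\varepsilon(1+y^2)^{-d}.
\end{equation}
The function $(1+y^2)^d(u-u_\infty)$ is continuous on the circle $\RR\cup\{\infty\}$. By the Stone--Weierstrass theorem, it is a uniform limit of rational functions whose denominators are powers of $1+y^2$. Hence there are $p\in\RR[y]^{mn}$ and $d'\ge d$ with
\[
\bigl\|(1+y^2)^{-d'}p(y)-u(y)\bigr\|\le\varepsilon(1+y^2)^{-d}.
\]
By \eqref{eq:tol} and homogeneity, $\Delta(y,p(y)+a)$ has no real zero for any constant $a\in\RR^{mn}$ with $\|a\|\le\varepsilon$.

Finally, consider the set of $(y,a)\in\CC\times\CC^{mn}$ for which the inputs $p(y)+a$ give dependent vectors $x_1,\dots,x_{n-1}$. Its fibre over $y$ has codimension at least $2$ for all but finitely many $y$, by Lemma~\ref{lem:codim}(1). Every fibre has codimension at least $1$, by Lemma~\ref{lem:exist}(1). So its projection to $\CC^{mn}$ lies in a hypersurface. By Lemma~\ref{lem:exist}(2), applied at one point where $\rk B(y)\ge2$, the vectors $a$ with $J=0$ also lie in a hypersurface. A small real $a$ outside both gives the required inputs $p+a$.
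\end{proof}

\subsection{The Sign Test}

\begin{proposition}\label{prop:sign}
If $n$ is even and $\rk B\ge3$, then (d) and (e) are equivalent.
\end{proposition}

\begin{proof}
Condition (d) is equivalent to the existence of a continuous $u$ with $\Delta(y,u(y))\ne0$ for all $y$. Indeed, given $u$, take $v=u_0$ and define $F$ by $Fx_i=u_i$ for $i<n$ and $Fx_n=0$.

If $\im B(y)=\RR b$ and $x_1=\lambda b$, then $\Delta(y,u)=\lambda^nD(A(y),b)$. As $n$ is even and $\Delta(y,u(y))$ has constant sign, (d) implies (e).

Conversely, let $s=\pm1$ be the common sign in (e), or $s=1$ if there is no point of rank one. Put $U_y=\{u:s\Delta(y,u)>0\}$. This set is nonempty when $\rk B(y)=1$, by the choice of $s$. It is nonempty at the other points by Lemma~\ref{lem:exist}(2).

Suppose that $\rk B(y)\ge3$. By Lemma~\ref{lem:codim}, the inputs $(u_0,\dots,u_{n-2})$ with $\ell B\ne0$ form the complement of an algebraic set of codimension at least $2$. This complement is connected and dense. Over it, $U_y$ is a bundle of open half-spaces in the variable $u_{n-1}$. Hence $U_y$ has a dense connected subset, and being open, it is path connected.

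The union of the sets $\{y\}\times U_y$ is open. So we can cover $\RR$ by a locally finite sequence of consecutive closed intervals, such that near each of them some constant input lies in every $U_y$. We may take their endpoints at points where $\rk B(y)\ge3$. At each endpoint $y_0$, join the two constants by a path in $U_{y_0}$. By compactness, the path lies in $U_y$ for all $y$ near $y_0$. Traversing it over a short interval about $y_0$ gives the required continuous input.
\end{proof}

\end{document}
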